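\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\title{A Kuratowski theorem for intrinsic knotting of toroidal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 57M15; Secondary 05C10, 05C83}
\keywords{Spatial graph, Intrinsic knottedness, Toroidal graph, $\triangle Y$-exchange, Lattice polygon}

\begin{abstract}
We characterize by forbidden minors the toroidal graphs that are intrinsically knotted or completely $3$-linked. They are the toroidal graphs with a minor in the $\triangle Y$-family of $K_{7}$, in that of $K_{3,3,1,1}$, or among three further graphs. The property depends only on Schrijver's lattice polygon of any one embedding in the torus. We prove corresponding statements for intrinsic knottedness itself, for all toroidal graphs except those having the same polygon as $K_{7}$. It follows that every minor-minimal intrinsically knotted toroidal graph is $3$-apex.
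\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and embeddings are piecewise linear. A {\it spatial embedding} of a graph is an embedding into $S^{3}$. A graph is {\it intrinsically linked} (IL) if each of its spatial embeddings contains a nonsplit $2$-component link, and {\it intrinsically knotted} (IK) if each contains a nontrivial knot. A {\it $\triangle Y$-exchange} replaces the three edges of a triangle by a new vertex joined to its three corners, and a {\it $Y\triangle$-exchange} is the inverse operation. The {\it family} of a simple graph consists of all graphs that can be reached from it by these exchanges through simple graphs.

Conway and Gordon \cite{CG83} proved that $K_{6}$ is IL and that $K_{7}$ is IK. For links the theory is complete: by Robertson, Seymour and Thomas \cite{RST95}, a graph is IL if and only if it has a minor in the family of $K_{6}$. The corresponding problem for knots is open. Foisy \cite{F02} proved that $K_{3,3,1,1}$ is IK. Goldberg, Mattman and Naimi \cite{GMN14} showed that all $58$ graphs in its family are minor-minimal IK, and that all $110$ graphs in the family of another graph with $22$ edges, called $E_{9}+e$, are IK. Computer searches have since produced a list of $3028$ obstructions \cite{MP26}, which is known to be complete only up to $10$ vertices or $23$ edges \cite{KM}. One difficulty is the shortage of ways to construct embeddings without knots. The standard one applies to $2$-apex graphs \cite{BBFFHL,OT07}, where {\it $n$-apex} means planar after the deletion of at most $n$ vertices.

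A second difficulty is that a $Y\triangle$-exchange can destroy IK \cite{FN08}. In fact six of the twenty graphs in the family of $K_{7}$, the {\it Heawood family}, are not IK \cite{HNTY,GMN14}. Hanaki, Nikkuni, Taniyama and Yamazaki \cite{HNTY} found a property shared by all twenty. A graph is {\it intrinsically knotted or completely $3$-linked} (I(K or C3L)) if each of its spatial embeddings contains a nontrivial knot or a {\it complete $3$-link}, that is, a $3$-component link with no split $2$-component sublink. They proved that the graphs in the Heawood family are minor-minimal I(K or C3L).

In this paper we take up the characterization problem for graphs of arbitrary size on the torus $T$. No surface of larger Euler characteristic carries an IK graph, because every simple closed curve on the standard M\"obius band is unknotted.

Let $G$ be a graph embedded in $T$. For $\xi\in H_{1}(T;\Z)$, let $f_{G}(\xi)$ be the least number of times that a closed curve of class $\xi$ meets $G$. The minimum of $f_{G}(\xi)$ over $\xi\neq 0$ is the {\it face-width} of $G$. Following Schrijver \cite{S93}, put
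\[
P(G)=\{x\in H_{1}(T;\R)\ :\ |x\cdot\xi|\le f_{G}(\xi)\text{ for all }\xi\in H_{1}(T;\Z)\},
\]
where the dot is the intersection form. We identify $H_{1}(T;\Z)$ with $\Z^{2}$ and write $\langle u,v,\ldots\rangle$ for the convex hull of $\pm u,\pm v,\ldots$. A {\it copy} of a subset of $\R^{2}$ is its image under an element of $GL_{2}(\Z)$. The following polygons will appear.
\[
\begin{array}{l@{\qquad}c}
\text{polygon} & \text{area}\\ \hline
A_{-2}=\langle (2,3),(3,-2)\rangle & 26\\
A_{-1}=\langle (2,3),(3,-1),(1,-2)\rangle & 23\\
A_{0}=\langle (2,3),(3,0),(1,-2)\rangle & 22\\
A_{1}=\langle (2,3),(3,1),(1,-2)\rangle & 21\\
A_{2}=\langle (2,3),(3,2),(2,-1),(1,-2)\rangle & 22\\
A_{3}=\langle (2,3),(3,3),(2,-1),(1,-2)\rangle & 22\\
B=\langle (3,3),(2,-1),(1,-2)\rangle & 21
\end{array}
\]
We also need three graphs. The graph $X_{11}$ has vertex set $\Z_{11}$, with $i$ joined to $i\pm1$ and $i\pm3$, and one more edge from $0$ to $4$. The graph $X_{12}$ is obtained from $X_{11}$ by the $\triangle Y$-exchange at the triangle on $0,1,4$. The graph $X_{13}$ has vertex set $\Z_{13}$, with $i$ joined to $i\pm1$ and $i\pm5$. Finally, a {\it standard embedding} of $G\subset T$ is the restriction to $G$ of a homeomorphism from $T$ onto an unknotted torus in $S^{3}$.

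Our first result describes all toroidal I(K or C3L) graphs.

\begin{Theorem}\label{main1}
For a graph $G$ embedded in the torus, the following conditions are equivalent.
\begin{enumerate}
\item $G$ is I(K or C3L).
\item $G$ has face-width at least three, and every standard embedding of $G$ contains a nontrivial knot or a complete $3$-link.
\item $P(G)$ contains a copy of one of $A_{-2},A_{-1},A_{0},A_{1},A_{2}$ and $B$.
\item $G$ has a minor that is in the Heawood family, is in the family of $K_{3,3,1,1}$, or is one of $X_{11},X_{12},X_{13}$.
\end{enumerate}
\end{Theorem}

Our second result concerns knots alone. The hexagon $A_{1}$ that it excludes is the polygon of $K_{7}$.

\begin{Theorem}\label{main2}
Let $G$ be a graph embedded in the torus such that $P(G)$ is not a copy of $A_{1}$. Then the following conditions are equivalent.
\begin{enumerate}
\item $G$ is IK.
\item $G$ has face-width at least three, and every standard embedding of $G$ contains a nontrivial knot.
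\item $P(G)$ contains a copy of $A_{k}$ for some $k$ with $-2\le k\le 3$.
\item $G$ has a minor that is in the family of $K_{3,3,1,1}$, is in the family of $E_{9}+e$, or is one of $X_{11},X_{12},X_{13}$.
\end{enumerate}
\end{Theorem}

Thus a graph as in Theorem \ref{main2} can avoid knots only if it is $2$-apex or already avoids them on the unknotted torus. The first statement below answers, for toroidal graphs, the question whether every minor-minimal IK graph is $3$-apex; see \cite{MP26}.

\begin{Corollary}\label{cor}
\begin{enumerate}
\item Every toroidal minor-minimal IK graph is $3$-apex.
\item A toroidal graph that is I(K or C3L) but not IK has one of the six non-IK graphs of the Heawood family as a minor.
\item A graph cellularly embedded in the torus is I(K or C3L) if and only if its dual is. Every $Y\triangle$-exchange on a toroidal graph preserves I(K or C3L).
\end{enumerate}
\end{Corollary}

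\begin{Remark}
\begin{enumerate}
\item We do not determine which graphs with polygon exactly $A_{1}$ are IK. They are all I(K or C3L), and some are IK while others are not (Remark \ref{exception}).
\item The passage between toroidal graphs and polygons is due to Schrijver and de Graaf \cite{S92,S93,S94,GS94}. We take from \cite{GMN14} the intrinsic knottedness of the two families with $22$ edges, which was partly established by computer. Kim and Mattman \cite{KM} proved by hand that $X_{11}$ and $X_{12}$ are minor-minimal IK; these are their graphs $G_{2}$ and $G_{3}$. We prove that $X_{13}$ is minor-minimal IK. We do not know whether it occurs in the computer list of \cite{MP26}, but it is not among the graphs recorded there as having a proof by hand. No new computer calculation is used.
\item Knots and links in planar graphs on the unknotted torus were studied by Barthel and Buck \cite{BB15}. Hall \cite{H24} considered, for graphs of small order, whether a toroidal graph that is not IL can avoid links on the unknotted torus.
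\end{enumerate}
\end{Remark}

Section 2 contains the general results on toroidal graphs and lattice polygons. Theorem \ref{main1} is proved in Section 3, and Theorem \ref{main2} and Corollary \ref{cor} in Section 4.

\section{Toroidal graphs, exchanges and lattice polygons}

By a {\it polygon} we mean a convex polygon with vertices in $\Z^{2}$ and nonempty interior that is symmetric about the origin. Its {\it width} is the least value of $\max_{P}\ell$ over nonzero integral linear forms $\ell$.

A minor of $G\subset T$ inherits an embedding in $T$. We call $G$ a {\it kernel} if $f_{H}\neq f_{G}$ for every proper minor $H$. An exchange is {\it facial} if it is carried out in $T$ and its triangle bounds a face. Every $Y\triangle$-exchange can be made facial.

Given a polygon $P$, let $\pm d_{1},\ldots,\pm d_{n}$ be the primitive vectors into which the lattice points divide its boundary. Draw closed geodesics of classes $d_{1},\ldots,d_{n}$ in general position on the flat torus, and color the regions black and white in checkerboard fashion. Let $K(P)$ be the graph with a vertex in each black region and an edge through each crossing. We use the following results.

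\begin{Theorem}\label{Sch} {\rm (Schrijver \cite{S92,S93,S94}, de Graaf and Schrijver \cite{GS94})}
Let $G\subset T$ have positive face-width and let $P$ be a polygon.
\begin{enumerate}
\item $P(G)$ is a polygon, and its width is the face-width of $G$. For a primitive vector $v$, the graph $G$ has $k$ disjoint cycles of class $\pm v$ if and only if $kv\in P(G)$.
\item $K(P)$ is a kernel with polygon $P$.
\item Isotopies, facial exchanges and passage to the dual of a cellular embedding preserve the polygon. Any two kernels with polygon $P$ are related by these operations.
\item If $P\subset P(G)$, then some minor of $G$ is a kernel with polygon $P$.
\end{enumerate}
\end{Theorem}

\begin{Lemma}\label{family}
\begin{enumerate}
\item A graph $G\subset T$ of positive face-width has at least ${\rm area}\,P(G)$ edges. If equality holds and $G$ is connected, then $G$ is a kernel.
\item If $P$ has width at least three, then all kernels whose polygon is a copy of $P$ lie in one family.
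\end{enumerate}
\end{Lemma}

\begin{proof}
The graph $K(P)$ has $\sum_{i<j}|\det(d_{i},d_{j})|={\rm area}\,P$ edges. By Theorem \ref{Sch}(3), so does every kernel with polygon $P$. Since $G$ has a minor that is a kernel with polygon $P(G)$, we obtain (1).

For (2), we may apply a homeomorphism of $T$ to make the polygon equal to $P$. In the construction of $K(P)$, slide the geodesics of one direction until each reaches the position of the next. They sweep over $T$ once, so we return to the same curves with the colors interchanged. Passing over a crossing is a facial exchange. Hence $K(P)$ is related to its dual by facial exchanges. The dual of an exchange is again an exchange, so duality can be omitted from Theorem \ref{Sch}(3).

All intermediate graphs are kernels by (1), and they are simple. Indeed, a cycle of length at most two either bounds a disk, in which case one of its edges can be deleted without changing the polygon, or shows that the face-width is at most two.
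\end{proof}

Let $(e_{1},e_{2})$ be a basis of $\Z^{2}$ and let $v=pe_{1}+qe_{2}$ be primitive. We call $v$ a {\it knot point} for this basis if $|p|,|q|\ge 2$, and we call $3v$ a {\it link point} if $pq\neq0$.

\begin{Lemma}\label{standard}
Let $G\subset T$.
\begin{enumerate}
\item If $G$ has face-width $n$, then $G$ is $n$-apex. If $n\le 2$, then $G$ is not I(K or C3L).
\item If $P(G)$ contains no knot point for some basis, then some standard embedding of $G$ contains no nontrivial knot. If $P(G)$ also contains no link point for that basis, then this embedding contains no complete $3$-link.
\end{enumerate}
\end{Lemma}

\begin{proof}
An essential closed curve meeting $G$ in $n$ points can be moved so that it meets $G$ only in at most $n$ vertices. Deleting them leaves a graph in an annulus. A $2$-apex graph is not I(K or C3L); see \cite[Section 4]{HNTY} and \cite{BBFFHL,OT07}. This proves (1).

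For (2), send $e_{1}$ and $e_{2}$ to a meridian and a longitude. An inessential cycle is then unknotted, and a cycle of class $pe_{1}+qe_{2}$ is a $(p,q)$-torus knot. Its class lies in $P(G)$, so the knot is trivial. If a $3$-component link in $G$ has an inessential component, then an innermost such component splits off. Otherwise its components have a common class $v$, and $3v\in P(G)$. If $3v$ is not a link point, the link is trivial.
\end{proof}

The rest of this section is devoted to the following statement about polygons.

\begin{Proposition}\label{lattice}
Let $P$ be a polygon of width at least three.
\begin{enumerate}
\item If $P$ contains a knot point for every basis, then $P$ contains a copy of some $A_{k}$ with $-2\le k\le 3$.
\item If $P$ contains a knot point or a link point for every basis, then $P$ contains a copy of $B$ or of some $A_{k}$ with $-2\le k\le 2$.
\end{enumerate}
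\end{Proposition}

We call a primitive vector $v$ {\it long} if the line $\det(v,\cdot)=1$ contains at least five lattice points of $P$. If $u\pm2v$ are two such points, then $2v$ is the midpoint of $u+2v$ and $-u+2v$. Thus $2v\in P$ for every long vector $v$.

\begin{Lemma}\label{long}
Let $c$ be a nonzero class in $\Z^{2}/2\Z^{2}$. Under the hypothesis of Proposition \ref{lattice}(1), the class $c$ contains a long vector. Under that of (2), it contains a long vector or a primitive vector $v$ with $3v\in P$.
\end{Lemma}

\begin{proof}
The {\it type} of a basis $(e_{1},e_{2})$ is the class of $e_{1}+e_{2}$ modulo two. It does not change if we interchange the two vectors or alter their signs. The polygon $P$ contains some basis. After a change of signs it also contains a point $(p,q)$ with $p,q\ge2$ in the coordinates of this basis. The triangle spanned by $(1,0),(0,1),(p,q)$ contains $(1,1)$, so $P$ contains bases of all three types.

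In case (2) we may assume that $3v\notin P$ for all primitive $v\in c$. Then, in both cases, every basis of type $c$ contained in $P$ has a knot point in $P$. To see this, let $3v\in P$ be a link point. Either $v$ is a knot point, or we may take $v=(1,q)$ with $q\ge2$. In the latter case the triangle spanned by $(1,0),(0,1),(3,3q)$ contains the knot point $(2,2q-1)$.

Let $\|\cdot\|$ be the norm with unit ball $P$. Choose a basis of type $c$ in $P$ that minimizes $\|e_{1}\|+\|e_{2}\|$. We may assume that its knot point $(p,q)\in P$ satisfies $2\le p<q$. Suppose that $q>2p$. Then
\[
(1,2)=\frac{2}{q}\,(p,q)+\Bigl(1-\frac{2p}{q}\Bigr)e_{1}
\]
lies in $P$ and forms a basis of type $c$ with $e_{2}$. Hence $\|e_{1}\|\le 2/q+(1-2p/q)\|e_{1}\|$, that is, $\|e_{1}\|\le 1/p$. So $P$ contains $(p,0)$ and therefore $(p,p+1)$. We may thus assume that $p<q<2p$.

The triangle spanned by $(1,0),(0,1),(p,q)$ meets the line $x=2$ in the interval $q/(p-1)\le y\le 1+2(q-1)/p$, which contains $y=3$. Hence $P$ contains $(2,3)$, and also the point $(1,2)$ between $(0,1)$ and $(2,3)$. Now pass to the basis $((1,2),(0,-1))$, which has type $c$. In the new coordinates $P$ contains
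\[
(1,0),\quad (0,1),\quad (2,1),\quad (1,2),
\]
together with a knot point. Up to sign and interchange of coordinates there are two possibilities for this point.

If it is $(p,q)$ with $2\le p<q$, then the segment from $(1,2)$ to $(p,q)$ meets $x=2$ at height at least $3$. So $P$ contains the segment from $(-2,-1)$ to $(2,3)$, and $(1,1)$ is long.

If it is $(p,-q)$ with $2\le q<p$, then the segment from $(2,1)$ to $(p,-q)$ meets $y=-2$ at $x=2+3(p-2)/(q+1)\ge3$. As $(-1,-2)\in P$, both $(1,-2)$ and $(3,-2)$ lie in $P$. So $P$ contains the segment from $(-1,2)$ to $(3,-2)$, and $(1,-1)$ is long. Both $(1,1)$ and $(1,-1)$ belong to $c$.
\end{proof}

Put $Q=\langle(2,3),(2,-1),(1,-2)\rangle$.

\begin{Lemma}\label{Q}
\begin{enumerate}
\item If $v,v'$ are primitive, $2v,2v'\in P$ and $|\det(v,v')|\ge3$, then $P$ contains a copy of $Q$.
\item If $P$ contains a copy of $Q$ and has width at least three, then $P$ contains a copy of some $A_{k}$ with $-2\le k\le3$.
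\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Choose coordinates with $v=(0,1)$ and $v'=(d,a)$, where $1\le a<d/2$. The segment from $-v$ to $v'$ meets $y=1$ at $x=2d/(a+1)\ge3$. Hence $P$ contains $\langle(0,2),(6,2)\rangle$. The map $(x,y)\mapsto(y,x-y)$ takes this polygon to $\langle(2,-2),(2,4)\rangle$, which contains $Q$.

(2) We may assume that $Q\subset P$. Some vertex of $P$ has $x\ge3$. If it has $x\ge4$, then the triangle that it spans with $(2,-1)$ and $(2,3)$ meets $x=3$ in an interval of length at least two. In any case $P$ contains a lattice point $(3,k)$.

If $k\ge4$, the segment from $(-1,2)$ to $(3,k)$ shows that $(1,3)\in P$. The image of $P$ under $(x,y)\mapsto(x,x-y)$ then contains $Q$ and $(3,3-k)$. If $k\le-3$, the segment from $(-2,-3)$ to $(3,k)$ shows that $(1,-3),(2,-3)\in P$. The image of $P$ under $(x,y)\mapsto(x,x+y)$ then contains $Q$ and $(3,k+3)$. After finitely many such steps we have $-2\le k\le3$, and then $A_{k}\subset P$.
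\end{proof}

\begin{proof}[Proof of Proposition \ref{lattice}.]
Take vectors $v_{1},v_{2},v_{3}$ as in Lemma \ref{long}, one from each class. Then $2v_{i}\in P$, and the determinants $\det(v_{i},v_{j})$ with $i\ne j$ are odd. By Lemma \ref{Q} and the inclusion $B\subset A_{3}$, we may assume that they are all $\pm1$. So we may take $v_{1}=(1,0)$, $v_{2}=(0,1)$ and $v_{3}=(1,1)$. Each line $\det(v_{i},\cdot)=1$ has four lattice points in the hexagon $\langle 2v_{1},2v_{2},2v_{3}\rangle\subset P$. Hence $v_{i}$ is long if and only if $P$ contains a point of the $i$th column of
\[
\begin{array}{ccc}
(3,1)&(1,-2)&(2,3)\\
(2,-1)&(1,3)&(3,2).
\end{array}
\]
Up to signs, the symmetry $\rho(x,y)=(x-y,x)$ of the hexagon preserves the rows and permutes the columns cyclically. The symmetry $(x,y)\mapsto(y,x)$ interchanges the rows and permutes the columns.

Suppose that all three vectors are long. Two of the three points obtained lie in the same row, so we may assume that $P$ contains $(1,-2)$ and $(2,3)$. Then $P$ contains $A_{1}$ or $Q$, and Lemma \ref{Q}(2) finishes the proof.

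Otherwise we are in case (2), and we may assume that $v_{3}$ is not long. Then $(3,3)\in P$, while $(2,3),(3,2)\notin P$. By convexity none of $(3,1),(3,0),(1,3),(0,3)$ lies in $P$. So $v_{1}$ and $v_{2}$ are long, and $P$ contains $(2,-1)$ and $(1,-2)$. Thus $B\subset P$.
\end{proof}

We need one more polygon, namely $A_{1}^{+}=\langle(2,3),(3,1),(2,-1),(1,-2)\rangle$, of area $22$.

\begin{Lemma}\label{plus}
A polygon that properly contains $A_{1}$ contains a copy of $A_{1}^{+}$.
\end{Lemma}

\begin{proof}
The map $\rho$ permutes the six vertices of $A_{1}$ cyclically. So we may assume that the polygon contains a lattice point $(a,b)\notin A_{1}$ with $-2a\le b\le a/3$. The lattice points of this cone with $a\le1$ or $b\ge a-2$ all lie in $A_{1}$. Hence $a\ge2$ and $b\le a-3$. The segment from $(1,-2)$ to $(a,b)$ meets $x=2$ at height at most $-1$, so the polygon contains $(2,-1)$.
\end{proof}

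\section{Proof of Theorem \ref{main1}}

We write $[i_{1}\ i_{2}\cdots i_{k}]$ for the cycle through $i_{1},i_{2},\ldots,i_{k}$ in this order. Given a spatial embedding, $\lambda(C,D)\in\Z_{2}$ denotes the linking number modulo two of disjoint cycles $C$ and $D$. We add cycles in homology with $\Z_{2}$-coefficients, so that $\lambda(C,\cdot)$ is additive on the cycles disjoint from $C$. Two cycles {\it touch} if their intersection is a path, possibly a single vertex. The next lemma is a form of the $D_{4}$ lemma of Foisy \cite{F02} and Taniyama and Yasuhara \cite{TY01}.

\begin{Lemma}\label{D4}
Suppose that $\lambda(C,D)=\lambda(C',D')=1$. Suppose also that, in each of the four pairs formed by one of $C,D$ and one of $C',D'$, the two cycles either touch, or are disjoint and joined by an edge that misses the other two cycles. If these joining edges are mutually disjoint, then the embedding contains a nontrivial knot.
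\end{Lemma}

\begin{proof}
The four common paths or joining edges are mutually disjoint. Contracting them turns $C,C',D,D'$ into a subdivision of the $4$-cycle with all edges doubled, in which both pairs of opposite $2$-cycles have odd linking number. By \cite{F02,TY01}, such a spatial graph contains a knot with nonzero Arf invariant.
\end{proof}

\begin{Theorem}\label{X13}
The graph $X_{13}$ is IK.
\end{Theorem}

\begin{proof}
Suppose that some spatial embedding contains no nontrivial knot. We show that $\lambda$ vanishes identically. This contradicts the Conway--Gordon theorem \cite{CG83}, because contracting the paths on $\{0,1\}$, $\{2,3\}$, $\{4,5\}$, $\{6,7\}$, $\{8,9\}$ and $\{10,11,12\}$ gives a $K_{6}$ minor.

Translations and multiplication by $5$ are automorphisms of $X_{13}$, and $5^{2}=-1$. Let $g_{c},h_{c},s_{c}$ be the translates by $c\in\Z_{13}$ of
\[
g_{0}=[2\ 3\ 11\ 10],\qquad h_{0}=[1\ 2\ 3\ 4\ 5\ 6],\qquad s_{0}=[0\ 1\ 6\ 7\ 12].
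\]
Multiplication by $5$ takes $g_{c}$ to $g_{5c}$, and takes $h_{c}$ to a cycle that we call $h'_{5c}$. Two distinct squares $g_{c},g_{d}$ are disjoint if $c-d\in\{\pm2,\pm3\}$, and touch otherwise. No three squares are mutually disjoint.

Put $y_{c}=\lambda(h_{c},h_{c+6})$ and $y'_{c}=\lambda(h'_{c},h'_{c+4})$. From $h_{c-3}+h_{c-4}=g_{c}$ and its image under multiplication by $5$ we get
\begin{equation}\label{gh}
\lambda(g_{c},h_{c+3})=y_{c-3}+y_{c+3},\qquad \lambda(g_{c},h'_{c+2})=y'_{c-2}+y'_{c+2}.
\end{equation}
Moreover $h_{3}+h'_{2}=[4\ 5\ 6\ 1\ 9\ 8\ 7\ 12]=g_{2}+g_{-2}+g_{3}+g_{-3}$. Therefore
\begin{equation}\label{sum}
\sum_{k=\pm2,\pm3}\lambda(g_{c},g_{c+k})=y_{c-3}+y_{c+3}+y'_{c-2}+y'_{c+2}.
\end{equation}

\medskip
\noindent
{\bf Step 1.} {\it All $y_{c}$ and $y'_{c}$ vanish.}

For $2\le k\le5$, each of $h_{0},h_{6}$ touches each of $h_{k},h_{k+6}$. The same holds for $k=1$, except that $h_{0}$ and $h_{7}$ are disjoint and are joined by the edge $\overline{0\ 1}$. By Lemma \ref{D4}, two distinct indices at which $y$ is nonzero must differ by $\pm6$, so there are at most two. The same is true of $y'$, with difference $\pm4$.

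Suppose that the claim fails. By symmetry we may assume that $y_{0}=1$. Every square other than $g_{\pm3}$ touches both $h_{0}$ and $h_{6}$. The square $g_{3}=[0\ 1\ 6\ 5]$ touches $h_{0}$, is disjoint from $h_{6}$, and is joined to $h_{6}$ by $\overline{0\ 8}$ and $\overline{0\ 12}$. Each of the squares $g_{0},g_{1},g_{5},g_{6}$ disjoint from $g_{3}$ misses one of these two edges. The square $g_{-3}$ is symmetric to $g_{3}$. So Lemma \ref{D4} shows that $\lambda$ vanishes on all pairs of disjoint squares, and (\ref{sum}) becomes
\[
y_{c-3}+y_{c+3}=y'_{c-2}+y'_{c+2}.
\]
The left side is nonzero for exactly two values of $c$, which differ by $\pm6$ or $\pm12$. The right side is nonzero for no value, or for two values that differ by $\pm4$ or $\pm8$. This is a contradiction.

\medskip
\noindent
{\bf Step 2.} {\it $\lambda$ vanishes on all pairs of disjoint squares.}

By (\ref{sum}) and Step 1, the graph on $\Z_{13}$ whose edges are the pairs with $\lambda(g_{c},g_{d})=1$ has only even degrees. It has no triangle. So if it has an edge, there are distinct $a,b,c,d$ with $\lambda(g_{a},g_{b})=\lambda(g_{c},g_{d})=1$. We check the hypothesis of Lemma \ref{D4}.

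Suppose that one of the four pairs, say $g_{b},g_{c}$, does not touch. By symmetry we may take $b=0$ and $c=2$. These squares are joined by the three edges $\overline{3\ 4}$, $\overline{10\ 5}$ and $\overline{11\ 12}$. Now $g_{a}$ meets $g_{2}$ in $\{0\}$, $\{0,5\}$ or $\{0,12\}$, and $g_{d}$ meets $g_{0}$ in $\{2\}$, $\{2,3\}$ or $\{2,10\}$. So one of the three edges misses both $g_{a}$ and $g_{d}$. The only other pair that can fail to touch is $g_{a},g_{d}$. The same argument gives an edge for it, necessarily disjoint from the first. Thus Lemma \ref{D4} gives a knot, a contradiction.

\medskip
\noindent
{\bf Step 3.} {\it There are $\varphi_{c}\in\Z_{2}$, at most one of them nonzero, such that $\lambda(g_{c},D)=\varphi_{c}\cdot{\rm length}(D)$ for every cycle $D$ disjoint from $g_{c}$.}

Deleting the vertices of $g_{0}$ leaves a connected graph with $9$ vertices and $14$ edges. Its first homology has the basis $g_{\pm2},g_{\pm3},h_{3},s_{0}$. The first five cycles have even length, and $\lambda(g_{0},\cdot)$ vanishes on them by (\ref{gh}) and Steps 1 and 2. This gives the formula, with $\varphi_{c}=\lambda(g_{c},s_{c})$.

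If two of the $\varphi_{c}$ are nonzero, we may assume by symmetry that $\varphi_{0}=\varphi_{k}=1$ with $k\in\{1,2,4\}$. Apply Lemma \ref{D4} to $(g_{0},s_{0})$ and $(g_{k},D')$, where $D'$ is as follows.
\[
\begin{array}{c|l|l}
k & D' & \text{pair that does not touch}\\ \hline
1 & [1\ 6\ 5\ 10\ 9] & \text{none}\\
2 & s_{2}=[2\ 3\ 8\ 9\ 1] & g_{0},g_{2},\text{ joined by }\overline{10\ 5}\\
4 & s_{4}=[4\ 5\ 10\ 11\ 3] & s_{0},s_{4},\text{ joined by }\overline{0\ 5}
\end{array}
\]
In each case we obtain a knot.

\medskip
\noindent
{\bf Step 4.} {\it All $\varphi_{c}$ and all $x_{c}=\lambda(s_{c},s_{c+4})$ vanish.}

The cycles $s_{c},s_{d}$ touch if $c-d\in\{\pm2,\pm6\}$, and are disjoint if $c-d\in\{\pm3,\pm4\}$. So Lemma \ref{D4} gives $x_{c}x_{c+2}=0$. We have $s_{c}+s_{c+6}=g_{c+3}$. Comparing both $x_{c}$ and $x_{c+6}$ with $\lambda(s_{c},s_{c+10})$, we get
\[
x_{c}+x_{c+6}=\varphi_{c+7}+\varphi_{c+3}.
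\]
Suppose that exactly one $\varphi_{c}$ is nonzero. Then the cyclic sequence $x_{0},x_{6},x_{12},\ldots$ changes its value at exactly two places. They are five steps apart, since $5\cdot6=4$ in $\Z_{13}$. Hence five consecutive terms are equal to $1$, and so $x_{c}=x_{c+24}=1$ for some $c$. As $24=-2$, this is impossible. Thus all $\varphi_{c}$ vanish. Then $x_{c}$ is constant, and therefore zero.

\medskip
\noindent
{\bf Step 5.} {\it $\lambda$ vanishes identically.}

We now know that $\lambda$ vanishes whenever one of its arguments is a square. Of two disjoint cycles, one has length at most six. Call it $C$, and let $i$ and $j$ be its signed numbers of steps $1$ and $5$. Then $i+5j\equiv0\pmod{13}$ and $|i|+|j|\le6$. Up to symmetry, $(i,j)$ is $(0,0)$, $(5,-1)$ or $(3,2)$. In the first case $C$ is a square, or a sum of two squares whose vertices lie on $C$, and we are done. In the other cases $C$ is a translate of one of the three cycles below. We list a basis for the first homology of the graph left after deleting its vertices.
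\[
\begin{array}{l|l}
C & \text{basis}\\ \hline
h_{0} & h_{6},\ h_{7}\\
s_{0} & g_{0},\ g_{6},\ g_{7},\ s_{4}\\
{[0\ 1\ 2\ 7\ 12]}=s_{0}+g_{4} & g_{6},\ g_{7},\ g_{8},\ s_{4}
\end{array}
\]
By Steps 1 and 4, $\lambda(C,\cdot)$ vanishes on this basis. In the last row we use that $s_{4}$ is disjoint from both $s_{0}$ and $g_{4}$.
\end{proof}

Next we identify the kernels of our polygons.

\begin{Lemma}\label{kernels}
A kernel with one of the following polygons is as stated.
\[
\begin{array}{l|l}
A_{1},\ B & \text{a graph in the Heawood family}\\
A_{0},\ A_{2} & \text{a graph in the family of }K_{3,3,1,1}\\
A_{3} & \text{a graph in the family of }E_{9}+e\\
A_{-1} & X_{11}\text{ or }X_{12}\\
A_{-2} & X_{13}
\end{array}
\]
\end{Lemma}

\begin{proof}
For each polygon we exhibit a graph of the stated kind that has this polygon, and whose number of edges equals the area. All these graphs are I(K or C3L), so they have face-width at least three. Lemma \ref{family} then completes the proof. Throughout, polygons are named up to copies. We use repeatedly that, by Lemma \ref{standard} and Proposition \ref{lattice}, the polygon of a toroidal IK graph contains some $A_{k}$. Among $A_{0},A_{1},A_{1}^{+},A_{2},A_{3},B$, only $A_{0},A_{3},B$ contain a nonzero point of $3\Z^{2}$.

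\medskip
\noindent
{\bf Case 1.} $A_{-2}$ and $A_{-1}$.

The graph $X_{13}$ is the quotient of the square grid by the lattice with basis $(3,2),(-2,3)$, under $(i,j)\mapsto i+5j$. The grid lines give cycles with displacements $(13,0)$ and $(0,13)$. In this basis their classes are $(3,-2)$ and $(2,3)$. So the polygon contains $A_{-2}$, and equals it because there are only $26$ edges. No exchange can be applied to $X_{13}$.

Likewise $X_{11}$ is the quotient of the square grid by the lattice with basis $(3,-1),(-2,-3)$, under $(i,j)\mapsto i+3j$, with a diagonal added in one face. The grid lines and the cycle $[0\ 4\ 5\ 8\ 9\ 1\ 2\ 3\ 6\ 7\ 10]$ have displacements $(11,0)$, $(0,11)$ and $(7,5)$. Their classes are $(3,-1)$, $(-2,-3)$ and $(1,-2)$, so the polygon is $A_{-1}$.

The graph $X_{11}$ has no vertex of degree three, and its two triangles are interchanged by $i\mapsto4-i$. The graph $X_{12}$ has no triangle, and its vertices of degree three are the new vertex and $1$. The exchange at $1$ gives the same circulant graph with the extra edge $\overline{9\ 2}$, which is isomorphic to $X_{11}$. So the family is $\{X_{11},X_{12}\}$.

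\medskip
\noindent
{\bf Case 2.} $A_{1}$ and $B$.

The graph $K_{7}$ is toroidal and IK and has $21$ edges, so its polygon is $A_{1}$.

The graph $N_{9}$ of the Heawood family \cite{HNTY} consists of the triangles $[1\ 2\ 3]$, $[4\ 5\ 6]$, $[7\ 8\ 9]$, the hexagon $[1\ 5\ 3\ 4\ 2\ 6]$, and the paths $1\,7\,4$, $2\,8\,5$, $3\,9\,6$. Draw the triangles as parallel essential curves on $T$, and the remaining edges in the three annuli between them. Since $N_{9}$ is I(K or C3L) and has $21$ edges, its polygon is $A_{1}$ or $B$ by Proposition \ref{lattice}(2). The three triangles rule out $A_{1}$.

\medskip
\noindent
{\bf Case 3.} $A_{3}$.

Add the diagonal $\overline{1\ 8}$ in the face $[1\ 2\ 8\ 7]$ of $N_{9}$. The Heawood graph is the incidence graph of the Fano plane. It becomes $N_{9}$ after $Y\triangle$-exchanges at one line and at the four points off it, with $7,8,9$ the remaining points and $1,\ldots,6$ the remaining lines. So $N_{9}\cup\overline{1\ 8}$ is in the family of the Heawood graph with an edge added between vertices at distance three. This is the family of $E_{9}+e$; see \cite[Section 3]{KM}.

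Thus $N_{9}\cup\overline{1\ 8}$ is IK, and it has $22$ edges and three disjoint essential cycles. By Lemma \ref{plus} and the remarks above, the polygon of any such graph is $A_{0}$ or $A_{3}$. Here the polygon also contains $B$. An element of $GL_{2}(\Z)$ taking $B$ into $A_{0}$ would take $(3,3)$ to $\pm(3,0)$, and hence the line $x-y=3$ to a line $y=\pm3$. The first line contains two lattice points of $B$, and the second only one of $A_{0}$. So the polygon is $A_{3}$.

\medskip
\noindent
{\bf Case 4.} $A_{2}$.

Let the parts of $K_{3,3,1,1}$ be $\{a_{1},a_{2},a_{3}\}$, $\{b_{1},b_{2},b_{3}\}$, $\{x\}$ and $\{y\}$. Embed $K_{3,3}$ in $T$ with the facial walks
\[
a_{1}b_{1}a_{2}b_{2},\qquad a_{1}b_{3}a_{3}b_{1},\qquad a_{1}b_{2}a_{3}b_{3}a_{2}b_{1}a_{3}b_{2}a_{2}b_{3}.
\]
Place the edge $\overline{xy}$ in the last face. Join $x$ to its first six corners, and $y$ to its last five corners and its first. This embeds $K_{3,3,1,1}$, and the polygon contains $A_{k}$ for some $0\le k\le3$.

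A simple graph on eight vertices has no three disjoint cycles, so $k\neq0,3$. If $k=1$, then Theorem \ref{Sch}(4) and Case 2 give a proper minor in the Heawood family with at most eight vertices. Such a graph is IK \cite{HNTY}, contrary to the minimality of $K_{3,3,1,1}$. So the polygon is $A_{2}$.

\medskip
\noindent
{\bf Case 5.} $A_{0}$.

In the abstract graph $K_{3,3,1,1}$, perform $\triangle Y$-exchanges at $[x\ a_{3}\ b_{3}]$ and $[y\ a_{1}\ b_{3}]$, with new vertices $q$ and $r$ respectively. Then perform the $Y\triangle$-exchange at $b_{3}$. The result consists of the triangles
\[
C_{1}=[r\ a_{2}\ q],\qquad C_{2}=[a_{1}\ b_{2}\ x],\qquad C_{3}=[b_{1}\ a_{3}\ y]
\]
and the following edges.
\[
\begin{array}{ll}
\text{from $C_{1}$ to $C_{2}$:} & ra_{1},\ a_{2}b_{2},\ a_{2}x,\ qx\\
\text{from $C_{2}$ to $C_{3}$:} & a_{1}b_{1},\ b_{2}a_{3},\ b_{2}y,\ xy,\ xb_{1}\\
\text{from $C_{3}$ to $C_{1}$:} & b_{1}a_{2},\ a_{3}q,\ yr,\ ya_{2}
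\end{array}
\]
Each row runs once around both triangles in their given cyclic orders. So the graph embeds in $T$ with $C_{1},C_{2},C_{3}$ essential. It is IK, so as in Case 3 its polygon is $A_{0}$ or $A_{3}$. The families of $K_{3,3,1,1}$ and $E_{9}+e$ are different, so Case 3 excludes $A_{3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}.]
Lemma \ref{standard}(1) shows that (1) implies (2). Lemma \ref{standard}(2) and Proposition \ref{lattice}(2) show that (2) implies (3). Theorem \ref{Sch}(4) and Lemma \ref{kernels} show that (3) implies (4). The graphs in the Heawood family are I(K or C3L) by \cite{HNTY}, and the other graphs in (4) are IK by \cite{GMN14}, \cite{KM} and Theorem \ref{X13}. A graph with an I(K or C3L) minor is I(K or C3L) \cite{HNTY}, so (4) implies (1).
\end{proof}

\begin{Remark}
The polygon of a proper minor of $X_{13}$ is properly contained in $A_{-2}$, so it omits $\pm(2,3)$ or $\pm(3,-2)$. These are the only lattice points of $A_{-2}$ with $|y|=3$ and $|x|=3$ respectively. Hence every proper minor has face-width at most two and is $2$-apex. So $X_{13}$ is minor-minimal both for IK and for I(K or C3L).
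\end{Remark}

\section{Proof of Theorem \ref{main2}}

One more class of kernels has to be identified.

\begin{Lemma}\label{kernelplus}
Every kernel with polygon $A_{1}^{+}$ is in the family of $E_{9}+e$.
\end{Lemma}

\begin{proof}
Take the triangular grid with edge vectors $(1,0),(0,1),(1,1)$. Its quotient under $(i,j)\mapsto i+4j\in\Z_{7}$ is $K_{7}\subset T$. The grid lines give three Hamiltonian cycles. In the coordinates of the grid their classes span $\langle(7,0),(0,7),(7,7)\rangle$, which has area $21$ relative to $H_{1}(T;\Z)$ and is therefore the polygon.

Split the vertex $0$ into two adjacent vertices $0'$ and $0''$, with $0'$ joined to the consecutive neighbors $5,4,6$ and $0''$ joined to $2,3,1$. The new graph has $22$ edges. Its cycle $[0'\ 5\ 3\ 4\ 2\ 0''\ 1\ 6]$ has displacement $(8,5)$, which lies outside the polygon of $K_{7}$. By Lemmas \ref{plus} and \ref{family}(1), the new graph and its dual are kernels whose polygon is a copy of $A_{1}^{+}$. The dual is the Heawood graph with a long diagonal added in one hexagonal face. It is in the family of $E_{9}+e$, as in Case 3 of Lemma \ref{kernels}. Now apply Lemma \ref{family}(2).
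\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}.]
As before, (1) implies (2) by Lemma \ref{standard}(1), and (2) implies (3) by Lemma \ref{standard}(2) and Proposition \ref{lattice}(1). Assume (3). If $k=1$, the inclusion is proper by hypothesis, so $P(G)$ contains a copy of $A_{1}^{+}$ by Lemma \ref{plus}. By Theorem \ref{Sch}(4), $G$ therefore has a minor that is a kernel whose polygon is a copy of $A_{1}^{+}$ or of some $A_{k}$ with $k\neq1$. Lemmas \ref{kernels} and \ref{kernelplus} give (4). All graphs in (4) are IK by \cite{GMN14}, \cite{KM} and Theorem \ref{X13}, so (4) implies (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}.]
(1) Let $G\subset T$ be minor-minimal IK. If $P(G)$ is not a copy of $A_{1}$, then $G$ coincides with the IK kernel found in the preceding proof. So in every case $P(G)$ is a copy of $A_{1}^{+}$ or of some $A_{k}$. These polygons lie in the strip $|x|\le3$, so $G$ is $3$-apex by Lemma \ref{standard}(1).

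(2) The six graphs in question are the only ones in Theorem \ref{main1}(4) that are not IK.

(3) Both operations preserve $P(G)$, and hence condition (3) of Theorem \ref{main1}.
\end{proof}

\begin{Example}
Let $G$ be the product of an $m$-cycle and an $n$-cycle, where $3\le m\le n$. It has $2mn$ edges, so its polygon is $\langle(m,0),(0,n)\rangle$. If $2/m+3/n\le1$, this polygon contains $A_{0}$. Otherwise it contains no knot point for the standard basis. Hence $G$ is IK if and only if $2/m+3/n\le1$. For instance, the $3\times8$ and $4\times5$ toroidal grids are not IK, while the $3\times9$, $4\times6$ and $5\times5$ grids are.
\end{Example}

\begin{Remark}\label{exception}
The hypothesis of Theorem \ref{main2} cannot be dropped. The dual of $K_{7}\subset T$ is the Heawood graph, and the five $Y\triangle$-exchanges that turn it into $N_{9}$ can be made facial. So $N_{9}$ has a second embedding in $T$, with polygon $A_{1}$, although it is not IK. On the other hand, Theorem \ref{main2} applies to the embedding with polygon $B$. It shows that $N_{9}$ has a knotless embedding on the unknotted torus.
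\end{Remark}

\begin{Remark}
Foisy has asked whether every spatial embedding of an IK graph contains, as a minor, a doubled $4$-cycle with both pairs of opposite $2$-cycles linked; see \cite{MP26}. The proof of Theorem \ref{X13} shows that this holds for $X_{13}$. Each of the other graphs in Theorem \ref{main2}(4) has a minor for which it was verified by computer in \cite{MP26}. So the answer is affirmative for all graphs covered by Theorem \ref{main2}.
\end{Remark}

\end{document}
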